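\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Ss}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hr}{\mathbb H}
\newcommand{\Kr}{\mathbb K}
\newcommand{\Ca}{\mathbb C\mathrm a}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathrm g}
\newcommand{\Harm}{\mathcal H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Laplace spectrum of distance spheres from a single fiber]{Laplace spectrum of distance spheres in symmetric spaces of rank one from a single Hopf fiber}
\author{Claude}
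\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bettiol, Lauret, and Piccione for the eigenvalues and multiplicities of the Laplace--Beltrami operator on distance spheres in symmetric spaces of rank one. One computation covers the complex, quaternionic, and octonionic cases, and it uses no representation theory: the multiplicities are read off from the restriction of an ordinary zonal harmonic to a Hopf fiber. As an application, we recover their results on resonance and rigidity of these spheres.
\end{abstract}

\maketitle

\section{Introduction}

The simply-connected symmetric spaces of rank one with nonconstant curvature are the projective spaces $\Kr P^{n+1}$ and the hyperbolic spaces $\Kr H^{n+1}$, where $\Kr\in\{\C,\Hr,\Ca\}$ and $n\geq1$, with $n=1$ if $\Kr=\Ca$. Let $M$ be one of them, scaled so that $1\leq|\sec_M|\leq4$, and write $2d=\dim_\R\Kr$ and $N=\dim M=2d(n+1)$.

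The $\Kr$-lines in a tangent space $T_{x_0}M\cong\R^N$ cut its unit sphere into great spheres, the fibers of a Hopf bundle. Starting from the round metric and multiplying the lengths of vertical vectors by $t>0$, one obtains metrics $\g(t)$ and Riemannian submersions
\begin{equation}\label{eq:hopf}
\Ss^{2d-1}_t\longrightarrow\big(\Ss^{N-1},\g(t)\big)\longrightarrow\Kr P^n,
\end{equation}
whose fibers are totally geodesic round spheres of radius $t$. The map $v\mapsto\exp_{x_0}(rv)$ is an isometry from $\big(\Ss^{N-1},\alpha^2\g(t)\big)$ onto the distance sphere $S(r)\subset M$, where
\begin{equation}\label{eq:alphat}
(\alpha,t)=\begin{cases}(\sin r,\cos r),&\text{if }M=\Kr P^{n+1}\text{ and }0<r<\pi/2,\\ (\sinh r,\cosh r),&\text{if }M=\Kr H^{n+1}\text{ and }r>0.\end{cases}
\end{equation}
Thus the spectra of all distance spheres are given by the following theorem of Bettiol, Lauret, and Piccione \cite[Thm.~A]{BLP}. An eigenvalue is called \emph{basic} if it has an eigenfunction that is constant on the fibers of \eqref{eq:hopf}.

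\begin{mainthm}\label{thm:A}
For every $t>0$, the Laplace eigenvalues of $\big(\Ss^{N-1},\g(t)\big)$ are
\begin{equation}\label{eq:lambda}
\lambda^{(p,q)}(t)=4p\big(p+q+d(n+1)-1\big)+2dnq+q(q+2d-2)\tfrac1{t^2},\quad p,q\in\N_0.
\end{equation}
Those with $q=0$ are basic. The pair $(p,q)$ contributes
\begin{equation}\label{eq:mult}
m_{p,q}=\frac{2p+q+d(n+1)-1}{d(n+1)-1}\,\frac{\binom{p+q+d(n+1)-2}{p+q}\binom{p+dn-1}{p}}{\binom{p+q+d-1}{p+q}}\,\chi(d,q)
\end{equation}
to the multiplicity of $\lambda^{(p,q)}(t)$, and contributions to the same eigenvalue add up.
\end{mainthm}

Here $\chi(d,q)$ is the dimension of the space of spherical harmonics of degree $q$ on $\Ss^{2d-1}$. That is, $\chi(d,q)=\big(1+\frac q{d-1}\big)\binom{q+2d-3}{q}$ if $d\geq2$, while $\chi(1,0)=1$ and $\chi(1,q)=2$ for $q\geq1$.

The proof in \cite{BLP} takes the three algebras in turn. It combines branching laws, including that of Baldoni Silva for $\mathsf{Spin}(7)\subset\mathsf{Spin}(9)$, with the formulae of Freudenthal and Weyl, and then checks that the three answers fit \eqref{eq:lambda} and \eqref{eq:mult}. Our purpose is to derive these two formulae directly.

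We start from the classical fact that the round and vertical Laplacians commute \cite{BB}; see \cite{Tanno} for its use when $\Kr=\C$. What remains is to find the dimensions of their joint eigenspaces. We observe that these can be computed on one fiber: if a zonal harmonic of $\Ss^{N-1}$ is restricted to the fiber through its pole and expanded in zonal harmonics of that fiber, then the coefficients are the numbers $m_{p,q}/\chi(d,q)$. To find the coefficients, we expand the Newton kernel $|x-y|^{2-N}$ twice, once in $\R^N$ and once in a subspace of dimension $2d$. No group action is needed, so the octonions require no special treatment.

Several descriptions of the same joint eigenspaces are available in the literature on sub-Laplacians and principal series, see e.g.~\cite{Folland,JW,ACD,Orsted}. Among the more elementary ones, Ahrens, Cowling, Martini, and M\"uller \cite[Prop.~2.1]{ACMM} obtain the dimensions for $\Kr=\Hr$ from complex spherical harmonics and ladder operators for $\mathfrak{su}(2)$. Closest to our approach are the works of Baudoin and Wang \cite{BW1,BW2} and Baudoin and Cho \cite{BC}, which also compare the round and subelliptic kernels by means of the vertical Laplacian. They treat one algebra at a time, and reach the spectral expansion by writing the operator in cylindrical coordinates, separating variables, and normalizing Jacobi polynomials. None of these steps is needed if one stays on a fiber.

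The ingredients of our proof are old. Integrating a reproducing kernel along the diagonal is the usual way to compute a dimension. Lemma~\ref{lem:expansion} is a form of Gegenbauer's connection formula \cite[\S7.1]{AAR}, and the idea of obtaining such expansions by applying the Laplacian to powers of the distance appears in Sack \cite{Sack}. The contribution of this note is the link between that formula and the multiplicities \eqref{eq:mult}, which we have not seen elsewhere. We prove both the commutation and the connection formula, so Theorem~\ref{thm:A} relies only on textbook facts about Riemannian submersions and ordinary spherical harmonics.

The second main result of \cite{BLP} is an application to constant mean curvature hypersurfaces. Call $S(r)$ \emph{resonant} if there are radii $\rho_j\to r$ and embedded spheres $\Sigma_j$ converging to $S(r)$ in the $C^{2,\beta}$-topology, such that $\Sigma_j$ has the same constant mean curvature as $S(\rho_j)$ but is not congruent to it. Call $S(r)$ \emph{stable} if its Jacobi operator is nonnegative on functions of mean zero.

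\begin{mainthm}\label{thm:B}
In $\Kr P^{n+1}$, the resonant distance spheres are exactly those of radius
\[
r_p=\arctan\sqrt{\frac{(2p-1)(2p+N-1)}{2d-1}},\quad p\in\N.
\]
In $\Kr H^{n+1}$, every distance sphere is stable, and none is resonant.
\end{mainthm}

We include the deduction of Theorem~\ref{thm:B} for completeness. It uses the same two general results of nonlinear analysis as \cite{BLP}, and we claim no simplification of those.

Section~\ref{sec:method} reduces the spectral problem to one fiber. The computation on the fiber, and with it the proof of Theorem~\ref{thm:A}, is in Section~\ref{sec:unified}. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:resonance}.

\section{Computing the Laplace spectrum on a fiber}\label{sec:method}

\subsection{Basic setting}
Functions are real-valued, Laplace--Beltrami operators are nonnegative, and integrals over spheres refer to the round probability measure. This is also the normalized volume of $\g(t)$ for every $t$. Each fiber of \eqref{eq:hopf} has the form $F=L\cap\Ss^{N-1}$, where $L\subset\R^N$ is a linear subspace of dimension $2d$.

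Let $\Delta=\Delta_{\g(1)}$ be the round Laplacian. The \emph{vertical Laplacian} $\Delta_v$ is defined by $(\Delta_vf)|_F=\Delta_F(f|_F)$, where each fiber $F$ carries its unit round metric.

\begin{lemma}[B\'erard-Bergery and Bourguignon \cite{BB}]\label{lem:commute}
The operator $\Delta_v$ is symmetric and commutes with $\Delta$, and $\Delta_{\g(t)}=\Delta+(t^{-2}-1)\Delta_v$.
\end{lemma}

\begin{proof}
Let $X_i$ be the horizontal lifts of a local orthonormal frame $\bar X_i$ of the base. For every $t$, the field $\nabla_{X_i}X_i$ is the horizontal lift $Y_i$ of $\nabla_{\bar X_i}\bar X_i$, and the fibers are totally geodesic \cite[Ch.~9]{Besse}. Splitting the trace of the Hessian into its vertical and horizontal parts therefore gives
\[
\Delta_{\g(t)}=t^{-2}\Delta_v+\Delta_h,\qquad \Delta_h=-\textstyle\sum_i(X_i^2-Y_i).
\]
This proves the formula, and shows that $\Delta_v$ is a multiple of the symmetric operator $\Delta_{\g(2)}-\Delta$. The flow of a horizontal lift $X$ takes fibers to fibers. It does so isometrically, because $(\mathcal L_X\g(1))(U,U)=-2\inner X{\nabla_UU}=0$ for vertical fields $U$. Hence $\Delta_v$ commutes with all $X_i$ and $Y_i$, and so with $\Delta=\Delta_v+\Delta_h$.
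\end{proof}

\subsection{Spherical harmonics}\label{subsec:harmonics}
Let $V$ be a Euclidean space of dimension $2\nu$, $\nu\in\N$, and let $\Harm_k(V)$ be the space of homogeneous harmonic polynomials of degree $k$ on $V$. We use the following standard facts, see e.g.~\cite[Ch.~5]{ABR}.

Restricted to the unit sphere, the spaces $\Harm_k(V)$, $k\in\N_0$, are the eigenspaces of the round Laplacian, with eigenvalues $k(k+2\nu-2)$ and dimensions $\chi(\nu,k)$. The \emph{zonal harmonic} $Z^V_k(x,y)=\sum_if_i(x)f_i(y)$ does not depend on the orthonormal basis $\{f_i\}$ of $\Harm_k(V)$. For $|y|=1$, it satisfies $Z_k^V(y,y)=\chi(\nu,k)$, and the Poisson kernel has the expansion
\begin{equation}\label{eq:poisson}
\frac{1-|x|^2}{|x-y|^{2\nu}}=\sum_{k\geq0}Z^V_k(x,y),\qquad |x|<1.
\end{equation}
A harmonic polynomial that is divisible by $|x|^2$ is zero. Finally, the Euclidean Laplacian $\nabla^2=\sum_i\partial_i^2$ satisfies, for $x\neq0$,
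\begin{equation}\label{eq:power}
\nabla^2\big(|x|^{2s}h\big)=4s(s+q+\nu-1)\,|x|^{2s-2}h,\qquad h\in\Harm_q(V),\ s\in\R.
\end{equation}

\subsection{The restriction method}
For $k,q\in\N_0$, set
\[
E_{k,q}=\big\{f\in\Harm_k(\R^N):\Delta_vf=q(q+2d-2)f\big\}.
\]
Its elements are the spherical harmonics of degree $k$ whose restriction to every fiber is a spherical harmonic of degree $q$, possibly zero.

\begin{proposition}\label{prop:fiber}
Fix $k\in\N_0$.
\begin{enumerate}[\rm(i)]
\item There is an orthogonal decomposition $\Harm_k(\R^N)=\bigoplus_qE_{k,q}$, and $\Delta_{\g(t)}$ acts on $E_{k,q}$ as multiplication by
\begin{equation}\label{eq:scalar}
k(k+N-2)+q(q+2d-2)(t^{-2}-1).
\end{equation}
\item Suppose that $c_{k,q}$ are constants, zero for large $q$, such that
\begin{equation}\label{eq:restriction}
Z^{\R^N}_k(x,y)=\sum_qc_{k,q}\,Z^L_q(x,y)
\end{equation}
whenever $x,y$ lie in the same fiber $L\cap\Ss^{N-1}$. Then $\dim E_{k,q}=c_{k,q}\,\chi(d,q)$.
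\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commute}, $\Delta_v$ preserves $\Harm_k(\R^N)$ and is orthogonally diagonalizable there. Each eigenfunction is nonzero on some fiber, so its eigenvalue is an eigenvalue $q(q+2d-2)$ of the unit sphere $\Ss^{2d-1}$. The formula in Lemma~\ref{lem:commute} now gives (i).

For (ii), let $K_q(x,y)=\sum_if_i(x)f_i(y)$, where $\{f_i\}$ is an orthonormal basis of $E_{k,q}$. Then $Z_k^{\R^N}=\sum_qK_q$ by (i). Fix $y\in\Ss^{N-1}$, and let $F=L\cap\Ss^{N-1}$ be its fiber. On $F$, the function $K_q(\cdot,y)$ is a spherical harmonic of degree $q$, so comparing components of degree $q$ in \eqref{eq:restriction} gives $K_q(\cdot,y)|_F=c_{k,q}Z_q^L(\cdot,y)|_F$. Evaluating at $y$, we get
\[
\textstyle\sum_if_i(y)^2=c_{k,q}\,\chi(d,q).
\]
Integrating this over $y\in\Ss^{N-1}$ proves (ii).
\end{proof}

\section{Unified computation of the multiplicities}\label{sec:unified}

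It remains to establish an identity of the form \eqref{eq:restriction}, which no longer involves the fibration. Write $(z)_j=z(z+1)\cdots(z+j-1)$, with $(z)_0=1$.

\begin{lemma}[Gegenbauer]\label{lem:expansion}
Let $y$ be a unit vector in a Euclidean space $V$ of dimension $2\nu$. For $a\in\R$, let $G^a_k(x)$ be the homogeneous term of degree $k$ in the Taylor series of $x\mapsto|x-y|^{-2a}$ at the origin. Then
\[
G_k^a(x)=\sum_{2p+q=k}b_{p,q}(a)\,|x|^{2p}Z^V_q(x,y),\qquad b_{p,q}(a)=\frac{(a)_{p+q}\,(a-\nu+1)_p}{(\nu)_{p+q}\;p!},
\]
where $p$ and $q$ range over $\N_0$.
\end{lemma}

\begin{proof}
Denote the sum by $R_k^a$, and set $G_k^a=R_k^a=0$ for $k<0$. We show that $G_k^a-R_k^a$ is divisible by $|x|^2$ and harmonic, hence zero.

Since $|x-y|^2=1-2\inner xy+|x|^2$, the binomial series gives
\[
G_k^a\equiv\frac{(a)_k}{k!}\big(2\inner xy\big)^k\pmod{|x|^2}.
\]
Also $Z_k^V(\cdot,y)\equiv G_k^\nu$ by \eqref{eq:poisson}. Therefore $R_k^a\equiv\frac{(a)_k}{(\nu)_k}G_k^\nu\equiv G_k^a$ modulo $|x|^2$.

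Next, both families obey the same recursion:
\[
\nabla^2G_k^a=4a(a-\nu+1)\,G_{k-2}^{a+1},\qquad\nabla^2R_k^a=4a(a-\nu+1)\,R_{k-2}^{a+1}.
\]
The first identity is \eqref{eq:power} with $h=1$ and $s=-a$, translated by $y$ and read degree by degree. The second is \eqref{eq:power} with $h=Z^V_q(\cdot,y)$ and $s=p$, together with
\[
p(p+q+\nu-1)\,b_{p,q}(a)=a(a-\nu+1)\,b_{p-1,q}(a+1),\qquad p\geq1.
\]
By induction on $k$, for all $a$ at once, we may assume $G_{k-2}^{a+1}=R_{k-2}^{a+1}$. Thus $G_k^a-R_k^a$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $x,y$ lie in a fiber $L\cap\Ss^{N-1}$, and put $a=\frac N2-1=d(n+1)-1$. Taylor expansion commutes with restriction to $L$, so $G_k^a(x)$ can be computed by Lemma~\ref{lem:expansion} either in $\R^N$ or in $L$. In $\R^N$ we have $\nu=a+1$, and only the term $p=0$ survives, with coefficient $(a)_k/(a+1)_k=a/(k+a)$. In $L$ we have $\nu=d$ and $a-\nu+1=dn$. Hence
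\[
\frac a{k+a}\,Z_k^{\R^N}(x,y)=G_k^a(x)=\sum_{2p+q=k}\frac{(a)_{p+q}\,(dn)_p}{(d)_{p+q}\;p!}\,Z_q^L(x,y).
\]
By Proposition~\ref{prop:fiber}(ii), $E_{k,q}=0$ unless $k=2p+q$ for some $p\in\N_0$, and
\[
\dim E_{2p+q,q}=\frac{2p+q+a}{a}\,\frac{(a)_{p+q}\,(dn)_p}{(d)_{p+q}\;p!}\,\chi(d,q)>0.
\]
This is \eqref{eq:mult}, because $(z)_j/j!=\binom{j+z-1}{j}$. For $k=2p+q$, the scalar \eqref{eq:scalar} equals
\[
4p(p+q+a)+2(a-d+1)q+q(q+2d-2)\,t^{-2},
\]
which is \eqref{eq:lambda}. By Proposition~\ref{prop:fiber}(i), the spaces $E_{2p+q,q}$ are mutually orthogonal and span a dense subspace of $L^2(\Ss^{N-1})$, so they account for the whole spectrum with multiplicities. Finally, the functions in $E_{2p,0}$ are constant on the fibers, so $\lambda^{(p,0)}(t)$ is basic.
\end{proof}

\begin{remark}
The proof applies to any Riemannian submersion of the unit sphere $\Ss^{2d(n+1)-1}$ whose fibers are great spheres of dimension $2d-1$. For $(d,n)=(4,1)$, it splits the $135$-dimensional space $\Harm_2(\R^{16})$ into pieces of dimensions $m_{1,0}=9$ and $m_{0,2}=126$. For $(d,n)=(4,2)$, it would give $m_{1,1}=2688/5$, which recovers the known fact that $\Ss^{23}$ admits no such submersion with $7$-dimensional fibers.
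\end{remark}

\section{Resonance and rigidity}\label{sec:resonance}

\subsection{The Jacobi operator}
Let $\vec n$, $A$, and $H(r)$ be the outward unit normal, second fundamental form, and mean curvature of $S(r)$. The Jacobi operator
\[
J_r=\Delta_{S(r)}-\big(\Ric(\vec n)+\|A\|^2\big)
\]
is the linearization of the mean curvature under normal variations, see e.g.~\cite{BdCE}. In particular, $J_r1=H'(r)$, and $J_r\inner X{\vec n}=0$ for every Killing field $X$ of $M$. The sphere $S(r)$ is \emph{equivariantly nondegenerate} if these functions $\inner X{\vec n}$ exhaust $\ker J_r$. Its \emph{Morse index} is the number of negative eigenvalues of $J_r$ on functions of mean zero, counted with multiplicity.

We use the equivariant implicit function theorem \cite{BPS15} and the equivariant bifurcation criterion \cite{BPS14} of Bettiol, Piccione, and Siciliano. For the distance spheres of $M$, and provided that $H'(r)$ never vanishes, they read as follows, cf.~\cite[\S7.2]{BLP}:
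\begin{enumerate}[(a)]
\item an equivariantly nondegenerate sphere $S(r)$ is not resonant;
\item if, for all small $\varepsilon>0$, the spheres $S(r-\varepsilon)$ and $S(r+\varepsilon)$ are equivariantly nondegenerate and have different Morse indices, then $S(r)$ is resonant.
\end{enumerate}

\subsection{Distance spheres}
Identify $S(r)$ with $\big(\Ss^{N-1},\alpha^2\g(t)\big)$ as in \eqref{eq:alphat}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A Killing field $X$ has constant inner product with the velocity of any geodesic. Thus $\inner X{\vec n}$ is the linear function $v\mapsto\inner{X(x_0)}v$ on $\Ss^{N-1}$. As $M$ is homogeneous, these functions fill $\Harm_1(\R^N)=E_{1,1}$, where $\Delta_{\g(t)}$ acts as $\lambda^{(0,1)}(t)$. They lie in $\ker J_r$ and have no common zero, which determines the potential of $J_r$:
\[
\alpha^2J_r=\Delta_{\g(t)}-\lambda^{(0,1)}(t).
\]
In particular, $H'(r)=-\lambda^{(0,1)}(t)/\alpha^2<0$, so (a) and (b) apply.

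By Theorem~\ref{thm:A}, the eigenvalues of $\alpha^2J_r$ on functions of mean zero are $\lambda^{(p,q)}(t)-\lambda^{(0,1)}(t)$, with $(p,q)\neq(0,0)$. Since \eqref{eq:lambda} is strictly increasing in $p$ and in $q$, those with $q\geq1$ are positive, except for the zero eigenvalue on $E_{1,1}$. The remaining ones are
\[
\lambda^{(p,0)}(t)-\lambda^{(0,1)}(t)=(2p-1)(2p+N-1)-(2d-1)(t^{-2}-1),\qquad p\in\N.
\]

If $M=\Kr H^{n+1}$, then $t>1$ and these are all positive. So $S(r)$ is stable and equivariantly nondegenerate, hence not resonant by (a).

If $M=\Kr P^{n+1}$, then $t^{-2}-1=\tan^2r$, and the $p$th of these numbers decreases strictly in $r$ and vanishes at $r=r_p$. So $S(r)$ is equivariantly nondegenerate unless $r$ belongs to the increasing sequence $(r_p)$, and its Morse index jumps by $m_{p,0}>0$ at $r_p$. The claim follows from (a) and (b).
\end{proof}

\end{document}
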